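\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\id}{id}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mod}{{\sf Mod}}
\newcommand{\LMod}{{\sf LMod}}
\newcommand{\RMod}{{\sf RMod}}
\newcommand{\Bimod}{{\sf Bimod}}
\newcommand{\Alg}{{\sf Alg}}
\newcommand{\Lin}{{\sf Lin}}
\newcommand{\Fin}{{\sf Fin}}
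\newcommand{\Slice}{{\sf Slice}}
\renewcommand{\Vec}{{\sf Vec}}
\newcommand{\sVec}{{\sf sVec}}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Tannaka-Krein reconstruction for fusion $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Tannaka-Krein reconstruction in every categorical dimension $n\geq 2$, in characteristic zero. For any braided fusion $n$-category $\cV$, Hopf algebras in $\cV$ are contravariantly equivalent to fusion $n$-categories over $\cV$ with a monoidal functor to $\cV$. The Hopf algebra need not be assumed rigid or separable, and the functor need not be assumed faithful. A version for Hopf monads presents every multifusion $n$-category as the modules over a Hopf algebroid. The main ingredient is that rigid algebras in semisimple monoidal $n$-categories are separable.

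We also show that every finite abelian Hopf category is semisimple, so that all of them are reconstructed from fusion 2-categories.
\end{abstract}

\section{Introduction}

Tannaka-Krein reconstruction identifies semisimple Hopf algebras with fusion categories equipped with a fiber functor \cite{EGNO}. One level up, the algebraic objects are the Hopf categories of Crane and Frenkel \cite{CF}, and their representations form the fusion 2-categories of Douglas and Reutter \cite{DR}. Green \cite{Green} proved that finite semisimple Hopf categories are contravariantly equivalent to fusion 2-categories with a locally faithful monoidal functor to $2\Vec$. This is the 2-categorical case of a conjecture of Baez and Neuchl \cite{BN}. Green also sketched a program for all $n$ and all symmetric targets, singled out the target $\Mod(\sVec)$, and predicted weak and non-semisimple versions.

We prove the theorem for all $n$ and all braided targets. The ground field $\bbK$ is algebraically closed of characteristic zero. A Hopf algebra is a bialgebra which admits an antipode up to isomorphism. Fusion $n$-categories over $\cV$ are defined in \S\ref{sec:hopfalg}; for $\cV=n\Vec$ they are simply fusion $n$-categories.

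\begin{mainthm}\label{thm:A}
Let $n\geq2$ and let $\cV$ be a braided fusion $n$-category. The assignments
\[
H\mapsto(\LMod_H(\cV),\mathbf{Forget}),\qquad(\cC,\cF)\mapsto\End(\cF)
\]
are inverse contravariant equivalences between the $\infty$-category of all Hopf algebras in $\cV$ and the $\infty$-category of fusion $n$-categories $\cC$ over $\cV$ with a $\cV$-linear monoidal functor $\cF\colon\cC\to\cV$. If $\cV$ is symmetric, the equivalences are symmetric monoidal.
\end{mainthm}

Green's theorem is the case $n=2$, $\cV=2\Vec$. Theorem \ref{thm:A} asserts in particular that the modules over \emph{any} Hopf algebra in $\cV$ form a semisimple $n$-category. This is false for $n=1$, and for every $n$ in positive characteristic (Remark \ref{rem:sharp}). Fusion $n$-categories without a fiber functor are covered by the following weak version.

\begin{mainthm}\label{thm:B}
Let $n$ and $\cV$ be as above, and let $\cD$ be a multifusion $n$-category over $\cV$. Then $\cV$-linear Hopf monads on $\cD$ are contravariantly equivalent to multifusion $n$-categories over $\cV$ with a faithful $\cV$-linear monoidal functor to $\cD$. Every multifusion $n$-category over $\cV$ consists of the modules over a Hopf algebroid, that is, a Hopf monad on $\Bimod_R(\cV)$ for some separable algebra $R$.
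\end{mainthm}

Both results rest on the following theorem.

\begin{mainthm}\label{thm:C}
For $n\geq 2$, every rigid algebra in a semisimple monoidal $n$-category is separable.
\end{mainthm}

Finally, we settle the non-semisimple version for finite categories, by showing that it has no new examples.

\begin{mainthm}\label{thm:D}
Every Hopf algebra in the 2-category of finite abelian $\bbK$-linear categories and right exact functors is a multifusion category. It is therefore $\End(\cF)$ for a fiber functor $\cF$ on a fusion 2-category.
\end{mainthm}

Together with the classification of D\'ecoppet and Yu \cite{DY}, this shows that all finite Hopf categories are group-theoretical. We do not treat infinite or derived Hopf categories.

Section \ref{sec:sep} proves Theorem \ref{thm:C}, and Section \ref{sec:rec} proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:fin} proves Theorem \ref{thm:D} by elementary methods. The $(n+1)$-category $\Mod(\cV)$ is constructed in Appendix \ref{app}.

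\subsection{Prior work, separability, and the weak case}

For $n=1$, reconstruction over a braided base is treated in \cite{LM}, and over an arbitrary monoidal base by the Hopf monads of \cite{BLV}. Weak reconstruction for fusion categories is due to Hayashi, Ostrik and Szlach\'anyi; see \cite{Ost,Szl}. We follow \cite{BLV} in our use of fusion maps, and Green in obtaining the comultiplication from a monoidal slice category.

The formal part of the higher theory is known. Street's duality between monads and monadic morphisms was extended to $(\infty,2)$-categories by Heine \cite{Heine} and Haugseng \cite{Hau}; see also \cite{Sto}. Johnson-Freyd and Reutter \cite{JFR25} construct a Hopf algebra from any suitably adjunctible retract in an $(\infty,3)$-category, which generalizes the passage from $\cF$ to $\End(\cF)$. What Theorem \ref{thm:A} adds is that the Hopf algebras in $\cV$ correspond exactly to the \emph{fusion} $n$-categories. Even for Hopf categories, rigidity has appeared as a hypothesis \cite[\S5.1]{Huang}.

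For algebras in $2\Vec$, Theorem \ref{thm:C} is a result of Etingof, Nikshych and Ostrik \cite{ENO}, and their theorem is the base of our induction. For algebras in multifusion 2-categories it was proved by D\'ecoppet \cite{Dec25}, using the Morita theory of fusion 2-categories. Our argument is different and works in all dimensions. Non-semisimple finite tensor 2-categories are developed in \cite{DSZ}.

Fusion $n$-categories were introduced in \cite{JF,KZ} using the condensations of Gaiotto and Johnson-Freyd \cite{GJF}; see \cite{CC} for a recent $\infty$-categorical treatment of higher idempotents. The material in \S\ref{sec:descent} and Appendix \ref{app} is a unital version of the theory of \cite{GJF}, and its ideas are theirs. We include proofs so as not to depend on the assumptions about higher colimits made there.

\subsection{The Steps of the Reconstruction}
We work inside a semisimple monoidal $(n+1)$-category, such as $\Mod(\cV)$.
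\begin{enumerate}
\item A 1-morphism is monadic exactly when it is faithful, and a monad has an Eilenberg-Moore object exactly when it is separable.
\item Rigid monads are separable. Taking counits repeatedly reduces this to a statement about multifusion 1-categories.
\item Bimonads correspond formally to monadic algebra maps, once Eilenberg-Moore objects have been adjoined.
\item Hopf monads are rigid, because their multiplication is a counit up to equivalence. So their Eilenberg-Moore objects did not need to be adjoined.
\item A bimonad is Hopf exactly when its modules have duals.
\end{enumerate}

\subsection{Notation, Conventions and Adjoints}
Let $\Lin_0$ be the category of vector spaces, and let $\Lin_r$ be the $\infty$-category of $\infty$-categories enriched in $\Lin_{r-1}$ \cite{GH}. We call its objects \emph{$r$-categories}, so everything is $\bbK$-linear. The $\infty$-category $\Lin_r$ is presentably symmetric monoidal, and is thus itself a large $(r+1)$-category with all weighted limits and colimits. Monoidal, braided and symmetric mean $E_1$, $E_2$ and $E_\infty$.
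\begin{itemize}
\item An $r$-category \emph{has adjoints} if every $j$-morphism with $1\le j<r$ has a left and a right adjoint. A monoidal $r$-category \emph{has duals} if every object has a left and a right dual.
\item The \emph{top categories} of an $r$-category are the 1-categories formed by the $(r-1)$-morphisms with a given source and target. A 1-category is its own top category. An object of an $r$-category is \emph{simple} if its iterated identity is a simple object of a top category.
\item If $A$ is an algebra in a monoidal $r$-category acting on $\cM$, then $\LMod_A(\cM)$ is a weighted limit of copies of $\cM$, and
\begin{equation}\label{eq:tot}
\Hom_A(M,N)\simeq\Tot\Hom_\cM(A^{\otimes\bullet}\otimes M,N).
\end{equation}
Hence an augmented simplicial module which is split in $\cM$ is an enriched colimit diagram.
\item A monad $T$ on $x$ is an algebra in $\End(x)$. Its \emph{Eilenberg-Moore object} $x^T$ represents $\LMod_T\Hom(-,x)$, and its \emph{Kleisli object} corepresents $\RMod_T\Hom(x,-)$. The monad of a left adjoint $f$ is $f^Rf$.
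\end{itemize}
We use three standard facts about adjoints \cite{Kelly,RV,Hau}.
\begin{itemize}
\item[(A1)] A morphism in a limit of $r$-categories has a left (right) adjoint if each of its components does.
\item[(A2)] A module map has a left (right) adjoint as a module map if and only if its underlying morphism has one and the corresponding mate of its compatibility square is invertible.
\item[(A3)] If the horizontal arrows of a commutative square have left adjoints and the vertical arrows have right adjoints, then one of the two resulting mates is invertible if and only if the other is.
\end{itemize}

\section{Separability for $n$-categories}\label{sec:sep}

\subsection{Split Morphisms and Descent}\label{sec:descent}

\begin{defn}
A morphism in a 1-category is \emph{split} if it has a section. For $r\geq2$, a 1-morphism $f\colon x\to y$ in an $r$-category is \emph{split} if it has a right adjoint and the counit $\varepsilon_f\colon ff^R\to\id_y$ is split in the $(r-1)$-category $\End(y)$.
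\end{defn}

In an $r$-category with adjoints, put $c(f)=f$ if $r=1$ and $c(f)=c(\varepsilon_f)$ otherwise. This is a morphism in a top category, and $f$ is split exactly when $c(f)$ has a section. Functors commute with $c$.

\begin{lem}\label{lem:split}
Split morphisms are preserved by functors and closed under composition. In an $r$-category with adjoints, if $fg$ is split then so is $f$. In particular, a 1-morphism with a section is split.
\end{lem}
\begin{proof}
Induct on $r$, using $\varepsilon_{fg}\simeq\varepsilon_f\circ(f\varepsilon_gf^R)$.
\end{proof}

\begin{defn}
Let $A$ be an algebra in a monoidal $r$-category $\cE$, and regard its multiplication $\mu\colon A\otimes A\to A$ as a 1-morphism in $\Bimod_A(\cE)$. We call $A$ \emph{separable} if $\mu$ is split there. For $r\geq2$ we call $A$ \emph{rigid} if $\mu$ has a right adjoint there.
\end{defn}

For $r\leq2$ these are the usual notions \cite{Dec23}. The monad $T$ of a split 1-morphism $f\colon x\to y$ is separable, because the functor $\End(y)\to\Bimod_T(\End(x))$, $h\mapsto f^Rhf$, sends $\varepsilon_f$ to $\mu$.

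\begin{defn}\label{def:ss}
A 1-category is \emph{complete} if its idempotents split. For $r\geq2$, an $r$-category is \emph{complete} if its $\Hom$-categories are complete and every separable monad is the monad of a split 1-morphism. An $r$-category is \emph{semisimple} if it is complete, it has adjoints, and its top categories are finite semisimple.
\end{defn}

\begin{lem}\label{lem:free}
If a separable monad $T$ on $x$ has an Eilenberg-Moore object $U\colon y\to x$, then the left adjoint $L$ of $U$ is split.
\end{lem}
\begin{proof}
Let $\rho\colon\End(y)\to\Bimod_T(\End(x))$ be given by $\rho(h)=UhL$. For $a\in\End(x)$, the bimodule $\rho(LaU)=TaT$ is free, so
\[
\Hom(LaU,h)\simeq\Hom(a,UhL)\simeq\Hom_{T\text{-}T}(\rho(LaU),\rho(h)).
\]
The bar resolution $(LU)^{\bullet+1}\to\id_y$ is a colimit in $\End(y)\simeq\LMod_T\Hom(y,x)$, since it splits after applying $U$. Its image under $\rho$ is the bar resolution of the bimodule $T$, which is a colimit for the same reason. Thus $\rho$ is fully faithful on the objects $LU$ and $\id_y$. Since $\rho(\varepsilon_L)=\mu$ is split, so is $\varepsilon_L$.
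\end{proof}

\begin{prop}\label{prop:descent}
Let $r\geq1$.
\begin{enumerate}
\item[(a)] Complete $r$-categories are closed under weighted limits in $\Lin_r$.
\item[(b)] If $F\colon\cM\to\cN$ is a split 1-morphism in $\Lin_r$ between complete $r$-categories, then its right adjoint is monadic.
\item[(c)] Let $f\colon x\to y$ be a split 1-morphism in an $(r+1)$-category, with monad $T$. Then
\[
\Hom(z,y)\simeq\LMod_T\Hom(z,x),\qquad\Hom(y,z)\simeq\RMod_T\Hom(x,z),
\]
each whenever the two $\Hom$-categories appearing in it are complete.
\end{enumerate}
\end{prop}
\begin{proof}
Part (c) is (b) applied to $f\circ-$ and to $-\circ f^R$. These are left adjoints whose counits are whiskerings of $\varepsilon_f$, so they are split.

We prove (a) and (b) by induction on $r$. In (b), let $T$ be the monad of $F$ and let $K\colon\cN\to\cM^T$ be the comparison functor. It induces equivalences on $\Hom(Fm,-)$ for all $m\in\cM$. Every object of $\cN$ receives a split morphism from some $Fm$, namely a component of the counit. By Lemma \ref{lem:free}, every object of $\cM^T$ receives a split morphism from some $KFm$. For $r=1$ this proves (b), and (a) is clear.

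Let $r\geq2$. By (c) for $r-1$, the target of a split morphism in an $r$-category with complete $\Hom$-categories is both the Eilenberg-Moore object and the Kleisli object of its monad.

For (a), it suffices to treat conical limits and functor categories $\Fun(\cW,\cM)$. Their $\Hom$-categories are weighted limits of complete $(r-1)$-categories, so are complete. A separable monad has an Eilenberg-Moore object in each component. The transition functors preserve these objects, since they preserve split morphisms. So the monad has an Eilenberg-Moore object, computed componentwise, and Lemma \ref{lem:free} applies.

For (b), note that $\cM^T$ is complete by (a). Given $a\in\cN$, choose a split $p\colon Fm\to a$ with monad $S$. Then
\[
\Hom(a,b)\simeq\RMod_S\Hom(Fm,b)\simeq\RMod_{KS}\Hom(KFm,Kb)\simeq\Hom(Ka,Kb),
\]
so $K$ is fully faithful. Given $M\in\cM^T$, choose a split morphism $KFm\to M$. Its monad comes from a separable monad on $Fm$, which is the monad of a split morphism $Fm\to a$. Then $Ka$ and $M$ are Kleisli objects of the same monad, so $Ka\simeq M$.
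\end{proof}

Call a 1-morphism $U$ in an $r$-category \emph{faithful} if whiskering $U\circ-$ is injective on $r$-morphisms.

\begin{lem}\label{lem:faithful}
Let $U$ be a 1-morphism in a semisimple $r$-category, $r\geq2$, with left adjoint $L$. Then $U$ is faithful if and only if $L$ is split, if and only if $U$ is monadic. A monad has an Eilenberg-Moore object if and only if it is separable.
\end{lem}
\begin{proof}
If $L$ is split then $U$ is monadic by Proposition \ref{prop:descent}. A monadic morphism is faithful by \eqref{eq:tot}. Suppose $U$ is faithful. The morphism $U\varepsilon_L$ has a section by the triangle identity, so $Uc(L)=c(U\varepsilon_L)$ is an epimorphism by Lemma \ref{lem:split}. Faithful functors reflect epimorphisms. So $c(L)$ is an epimorphism in a semisimple category, and $L$ is split. The last statement follows from the first and Definition \ref{def:ss}.
\end{proof}

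\subsection{Rigid Algebras}

For 1-morphisms, the next lemma is a standard property of rigid algebras \cite{GR,Dec23}.

\begin{lem}\label{lem:modadj}
Let $r\geq2$, let $\cE$ be a monoidal $r$-category acting on $\cM$, and suppose that both have adjoints. If $A\in\cE$ is a rigid algebra, then $\LMod_A(\cM)$ has adjoints. The same holds for right modules and for bimodules.
\end{lem}
\begin{proof}
For $j$-morphisms with $j\geq2$, use \eqref{eq:tot} and (A1). It remains to treat 1-morphisms.

Apply (A2) and (A3) to the associativity square of $A$. Since $\mu^R$ is a left module map, $\mu^L$ is a right module map. So $\mu$ has both adjoints as a map of right modules.

Let $T=A\otimes-$, with free and forgetful functors $L\dashv U$, and let $\alpha\colon TU\to U$ be the action. Consider the functor
\[
\Fun(\cM^T,\cM)\to\RMod_T(\End(\cM)),\qquad h\mapsto hL .
\]
It is fully faithful on objects of the form $aU$, since $\Hom(aU,h)\simeq\Hom(a,hL)\simeq\Hom_T(aT,hL)$. It sends $\alpha$ to $\mu$. Therefore $\alpha$ has both adjoints as a natural transformation, and both mates of each of its naturality squares are invertible. The naturality square at a module map $f$ is the compatibility square of $f$. By (A3) and (A2), $f$ has both adjoints.

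Right modules are treated symmetrically, and $\Bimod_A(\cE)=\RMod_A(\LMod_A(\cE))$.
\end{proof}

The following proposition is the heart of the proof. We use the theorem of Etingof, Nikshych and Ostrik that, in characteristic zero, the category of module endofunctors of a finite semisimple module category over a multifusion category is semisimple \cite[Theorem 2.18]{ENO}.

\begin{prop}\label{prop:key}
Let $r\geq2$, and let $f\colon x\to y$ be a 1-morphism in an $r$-category which has adjoints and whose top categories are abelian. Suppose that the top categories of $\End(x)$ are finite semisimple and that $c(f)$ is an epimorphism. Then $f$ is split.
\end{prop}
\begin{proof}
Put $T=f^Rf$ and induct on $r$.

Suppose $r=2$. Then $\End(x)$ is a multifusion category. Composition with any 1-morphism is exact, because it has both adjoints. For $g,h\colon x\to y$, the space
\[
\Hom(g,h)\cong\Hom(\id_x,g^Rh)
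\]
is finite dimensional and exact in $h$. So the abelian category $\Hom(x,y)$ is semisimple. Since $\varepsilon_f$ is an epimorphism, every $g$ is a quotient of $f\circ(f^Rg)$. So $\Hom(x,y)$ has finitely many simple objects.

The functors
\[
\Hom(x,y)\to\End(x),\quad g\mapsto f^Rg,\qquad\qquad\End(y)\to\End(x),\quad h\mapsto f^Rhf,
\]
are exact and have left adjoints. They kill no nonzero object, because $ff^Rg\to g$ and $ff^Rhff^R\to h$ are epimorphisms. By Beck's theorem,
\[
\Hom(x,y)\simeq\LMod_T(\End(x)),\qquad\End(y)\simeq\Bimod_T(\End(x)).
\]
Thus $\End(y)$ is the category of module endofunctors of the finite semisimple $\End(x)$-module category $\Hom(x,y)$. It is therefore semisimple, and the epimorphism $\varepsilon_f$ has a section.

Suppose $r>2$. We apply the inductive hypothesis to the 1-morphism $\varepsilon_f\colon ff^R\to\id_y$ in the $(r-1)$-category $\End(y)$. This category has adjoints and abelian top categories, and $c(\varepsilon_f)=c(f)$. Adjunction gives equivalences of $(r-2)$-categories
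\[
\End(ff^R)\simeq\Hom(f^R,f^Rff^R)\simeq\Hom(\id_x,TT).
\]
The last of these is a $\Hom$-category of $\End(x)$, so its top categories are finite semisimple. Hence $\varepsilon_f$ is split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $A$ be a rigid algebra in a semisimple monoidal $n$-category $\cE$. We apply Proposition \ref{prop:key} to $\mu\colon A\otimes A\to A$ in $\Bimod_A(\cE)$, which has adjoints by Lemma \ref{lem:modadj}.

By \eqref{eq:tot}, each top category of $\Bimod_A(\cE)$ is a totalization of finite semisimple categories along linear, hence exact, functors. So it is abelian, and its forgetful functor to a top category of $\cE$ is faithful. The endomorphism category of the free bimodule $A\otimes A$ is $\Hom_\cE(\one,A\otimes A)$, whose top categories are finite semisimple. Finally, $\mu$ has a section in $\cE$, given by the unit. By Lemma \ref{lem:split}, $c(\mu)$ is an epimorphism in $\cE$, and therefore in $\Bimod_A(\cE)$.
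\end{proof}

\section{Reconstruction for $n$-categories}\label{sec:rec}

Fix $n\geq2$, a semisimple monoidal $(n+1)$-category $(\bbB,\boxtimes,\one)$, and a rigid algebra $(D,m,u)$ in $\bbB$. For example, $D$ may be $\one$.

\subsection{Monoidal Slice Categories and Bimonads}

Let $\widehat\bbB=\Fun(\bbB^\op,\Lin_n)$, with Day convolution \cite{Hin}. Every monad in $\widehat\bbB$ has an Eilenberg-Moore object, computed pointwise. The Yoneda embedding is monoidal and preserves Eilenberg-Moore objects.

Let $\Slice(D)$ be the full subcategory of the slice $\infty$-category $\widehat\bbB_{/D}$ on the morphisms with a left adjoint. By Heine's theorem \cite[Corollary 1.2]{Heine}, valid in any $(\infty,2)$-category with Eilenberg-Moore objects, the functor
\[
\Theta\colon\Slice(D)\to\Alg(\End(D))^\op,\qquad U\mapsto UU^L,
\]
has a fully faithful right adjoint $T\mapsto(D^T\to D)$, whose image consists of the monadic morphisms.

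\begin{construction}\label{con:conv}
Since $D$ is an algebra, $\widehat\bbB_{/D}$ is monoidal, with product $U*U'=m(U\boxtimes U')$ and unit $u$ \cite[\S2.2.2]{HA}. Since $m$ and $u$ have left adjoints, $\Slice(D)$ is a monoidal subcategory. We have
\[
\Theta(U*U')\simeq m\,(\Theta U\boxtimes\Theta U')\,m^L,
\]
so the morphisms inverted by $\Theta$ are stable under $*$. Hence $\Alg(\End(D))$ has a unique monoidal structure making $\Theta$ monoidal \cite[Proposition 2.2.1.9]{HA}. A \emph{bimonad} on $D$ is a coalgebra for this structure.
\end{construction}

The comultiplication and counit of a bimonad $T$ are the mates of 2-morphisms
\[
T_2\colon Tm\to m(T\boxtimes T),\qquad T_0\colon Tu\to u.
\]
These make $T$ a coherently opmonoidal monad. We write $x\otimes y$ for $m(x\boxtimes y)$, where $x$ and $y$ are 1-morphisms into $D$. As in \cite{BLV}, we call $T$ a \emph{Hopf monad} if the two \emph{fusion maps}
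\[
H^l_{x,y}=(1\otimes\mu)\,T_2\colon T(x\otimes Ty)\to Tx\otimes Ty,\qquad
H^r_{x,y}=(\mu\otimes1)\,T_2\colon T(Tx\otimes y)\to Tx\otimes Ty
\]
are invertible.

\begin{prop}\label{prop:formal}
Bimonads on $D$ are contravariantly equivalent to algebra maps $U\colon C\to D$ in $\widehat\bbB$ whose underlying 1-morphism is monadic. For $D=\one$, bimonads are the same as bialgebras in the braided $n$-category $\End(\one)$.
\end{prop}
\begin{proof}
The algebras in a monoidal localization are the algebras of the ambient category whose underlying object is local. The algebras in $\widehat\bbB_{/D}$ are the algebra maps to $D$. This proves the first claim.

The functor $\Theta$ is induced by restriction from the walking adjunction to the walking monad \cite[Theorems 1.1 and 1.4]{Hau}. It is therefore natural in the pointed $(\infty,2)$-category $(\widehat\bbB,D)$, and its source and target preserve products. Now $(\widehat\bbB,\one)$ is an algebra in pointed $(\infty,2)$-categories. So for $D=\one$, the functor $\Theta$ is monoidal for the usual tensor product of algebras in $\End(\one)$. By uniqueness, this is the structure of Construction \ref{con:conv}.
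\end{proof}

\subsection{Duals and Fusion Maps}

\begin{prop}\label{prop:hopfrigid}
Every Hopf monad $T$ on $D$ is a rigid algebra in $\End(D)$, and hence is separable.
\end{prop}
\begin{proof}
Define $K\in\End(D)$ by $Kx=x\otimes Tu$, and let $e\colon K\to\id_D$ be induced by $T_0$. Since $n\geq2$, the 2-morphism $e$ has a right adjoint. The fusion maps at $y=u$ are equivalences
\[
\varphi=H^r_{-,u}\colon TT\to KT,\qquad\psi=H^l_{-,u}\colon TK\to KT.
\]
The counit axiom and the relation $T_0\circ\mu u\simeq T_0\circ TT_0$ give
\begin{equation}\label{eq:fusion}
eT\circ\varphi\simeq\mu,\qquad eT\circ\psi\simeq Te.
\end{equation}

The map $\varphi$ is the right $T$-module map freely extending $T_2(-,u)\colon T\to KT$. The first equivalence in \eqref{eq:fusion} lifts to right modules, since the source $TT$ is free. The map $eT$ has the right adjoint $e^RT$ in right modules. So $\mu$ has a right adjoint in right modules.

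In the homotopy category of $\End(D)$, give $KTx=Tx\otimes Tu$ the diagonal left action of $T$. Then $\varphi$ and $\psi$ are the left module maps freely extending $T_2(-,u)$ and $K\eta$, where $\eta$ is the unit of $T$. So $\chi=\psi^{-1}\varphi\colon TT\to TK$ is a map of free left modules in the homotopy category. It is therefore homotopic to the free extension of $\chi\circ\eta T$, and so it lifts to an equivalence in $\LMod_T(\End(D))$. By \eqref{eq:fusion} we have $\mu\simeq Te\circ\chi$, and by freeness this again holds in left modules. The map $Te$ has the right adjoint $Te^R$ in left modules. So $\mu$ has a right adjoint in left modules.

By (A2), $T$ is rigid. Since $\End(D)$ is a semisimple monoidal $n$-category, Theorem \ref{thm:C} applies.
\end{proof}

\begin{lem}\label{lem:cancel}
Let $C$ be an algebra in $\bbB$, and let $p$ and $q$ be composable maps of right $C$-modules, with $p$ split in $\bbB$. If $p$ and $qp$ have right adjoints as module maps, then so does $q$.
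\end{lem}
\begin{proof}
The mate for $qp$ is the composite of the mate for $p$ and the whiskering by $p^R$ of the mate for $q$. This whiskering is therefore invertible. Since $p^R$ is monadic, it reflects invertibility. Now use (A2).
\end{proof}

\begin{prop}\label{prop:rigidhopf}
Let $U\colon C\to D$ be a faithful algebra map in $\bbB$, with left adjoint $L$. Then $C$ is rigid if and only if the bimonad $UL$ is Hopf.
\end{prop}
\begin{proof}
The morphism $U$ is a map of $C$-bimodules. The mates of its two compatibility squares are
\[
\pi\colon L\,m\,(U\boxtimes1)\to m_C(1\boxtimes L),\qquad\pi'\colon L\,m\,(1\boxtimes U)\to m_C(L\boxtimes1).
\]
The fusion maps are $H^r=U\pi(L\boxtimes1)$ and $H^l=U\pi'(1\boxtimes L)$. If $C$ is rigid, then $\pi$ and $\pi'$ are invertible by Lemma \ref{lem:modadj} and (A2), so $UL$ is Hopf.

Conversely, suppose $UL$ is Hopf. By Lemma \ref{lem:faithful}, $L$ is split, and hence so are $L\boxtimes1$ and $1\boxtimes L$. By Proposition \ref{prop:descent}(c), precomposition with these and postcomposition with $U$ reflect invertibility. Thus $\pi$ and $\pi'$ are invertible, and $L\dashv U$ is an adjunction of $C$-bimodules. In particular,
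\[
m_C\circ(1\boxtimes L)\simeq L\circ m\circ(U\boxtimes1)
\]
as maps of right $C$-modules $C\boxtimes D\to C$. Each factor on the right has a right adjoint in right $C$-modules. These are $U$, $m^R$ (as $D$ is rigid) and $U^R\boxtimes1$. The split map $1\boxtimes L$ has the right adjoint $1\boxtimes U$ in right $C$-modules. By Lemma \ref{lem:cancel}, $m_C$ has a right adjoint in right modules. The argument for left modules is symmetric, so $C$ is rigid.
\end{proof}

\begin{lem}\label{lem:simple}
Let $U\colon C\to D$ be an algebra map with $C$ rigid, and suppose that $u\in\Hom(\one,D)$ is simple. Then $U$ is faithful if and only if the unit $u_C\in\Hom(\one,C)$ is simple.
\end{lem}
\begin{proof}
If $U$ is faithful, the endomorphism algebra of the iterated identity of $u_C$ embeds unitally in $\bbK$. So $u_C$ is simple.

Suppose $u_C$ is simple. By Lemma \ref{lem:modadj}, $L\dashv U$ is an adjunction of right $C$-modules. So $\varepsilon_L$ is a 1-morphism in $\End_{\RMod_C(\bbB)}(C)\simeq\Hom(\one,C)$, where it corresponds to $\varepsilon_Lu_C$. It suffices to show that $\varepsilon_Lu_C$ is split. The morphism $c(\varepsilon_Lu_C)$ lies in a semisimple category and has simple target. It is nonzero, because $U\varepsilon_Lu_C$ has a section, so that $Uc(\varepsilon_Lu_C)$ is an epimorphism onto the iterated identity of $u$. Hence it has a section.
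\end{proof}

\begin{thm}[Hopf Monad Reconstruction]\label{thm:main}
The assignments $T\mapsto(D^T\to D)$ and $U\mapsto UU^L$ are inverse contravariant equivalences between Hopf monads on $D$ and faithful algebra maps $U\colon C\to D$ in $\bbB$ with $C$ rigid.
\end{thm}
\begin{proof}
We restrict the equivalence of Proposition \ref{prop:formal}. A Hopf monad $T$ is separable by Proposition \ref{prop:hopfrigid}. By Lemma \ref{lem:faithful}, $D^T$ lies in $\bbB$ and $D^T\to D$ is faithful. By Proposition \ref{prop:rigidhopf}, the algebra $D^T$ is rigid. Conversely, a faithful algebra map is monadic by Lemma \ref{lem:faithful}. If its source is rigid, its bimonad is Hopf by Proposition \ref{prop:rigidhopf}.
\end{proof}

\subsection{Hopf Algebras and Hopf Algebroids}\label{sec:hopfalg}

Let $\cV$ be a \emph{braided fusion $n$-category}. We use only that $\cV$ is a semisimple braided $n$-category with duals and simple unit. Let $\Mod(\cV)$ be the $(n+1)$-category of the $\cV$-module $n$-categories $\LMod_A(\cV)$, with $A$ a separable algebra, and $\cV$-linear functors.

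By Proposition \ref{prop:modV}, $\Mod(\cV)$ is a semisimple monoidal $(n+1)$-category with duals and with $\End(\one)=\cV$. It is symmetric if $\cV$ is, and each of its objects receives a split morphism from $\one$. Starting from $1\Vec=\Vec$, the category of finite dimensional vector spaces, we put $(n+1)\Vec=\Mod(n\Vec)$.

The underlying $n$-category of $\cC\in\Mod(\cV)$ is $\Hom(\one,\cC)$. Precomposition with a split morphism out of $\one$ is injective on $(n+1)$-morphisms. So a 1-morphism in $\Mod(\cV)$ is faithful exactly when its underlying functor is injective on $n$-morphisms.

\begin{defn}
A \emph{multifusion $n$-category over $\cV$} is an algebra in $\Mod(\cV)$ whose underlying monoidal $n$-category has duals. It is \emph{fusion} if its unit is simple.
\end{defn}

For $\cV=2\Vec$, the objects of $\Mod(\cV)$ are the finite semisimple 2-categories, and this is the definition of \cite{DR}.

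\begin{lem}\label{lem:duals}
An algebra $\cC$ in $\Mod(\cV)$ is multifusion if and only if it is rigid, if and only if it is separable.
\end{lem}
\begin{proof}
The underlying monoidal $n$-category of $\cC$ is the endomorphism category of the right $\cC$-module $\cC$. If $\cC$ is rigid, it has duals by Lemma \ref{lem:modadj}.

Conversely, suppose it has duals, and choose a split $g\colon\one\to\cC$. The split map $g\boxtimes1\colon\cC\to\cC\boxtimes\cC$ has the right adjoint $g^R\boxtimes1$ in right modules. The composite $m_\cC(g\boxtimes1)$ is left multiplication by $g$, so it too has a right adjoint in right modules. By Lemma \ref{lem:cancel}, so does $m_\cC$. By symmetry, $\cC$ is rigid. The second equivalence is Theorem \ref{thm:C}.
\end{proof}

Thus the full dualizability imposed in the definitions of \cite{JF,KZ} follows from the existence of duals: the modules over a multifusion $n$-category form an object of $(n+2)\Vec$.

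\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\bbB=\Mod(\cV)$ and $D=\one$. By Proposition \ref{prop:formal}, a bimonad is a bialgebra $H$ in $\cV$. Its fusion maps are the two Galois maps of $H$. They are both invertible exactly when $H$ has an invertible antipode in the homotopy category of $\cV$ \cite[\S2]{BLV}. The antipode of a Hopf algebra in a rigid braided category with split idempotents is always invertible \cite{BKLT,Tak}. Applying this to the idempotent completion of the homotopy category, we see that Hopf monads on $\one$ are exactly Hopf algebras in $\cV$.

By Theorem \ref{thm:main} and Lemmas \ref{lem:simple} and \ref{lem:duals}, these are contravariantly equivalent to fusion $n$-categories $\cC$ over $\cV$ with an algebra map $\cF\colon\cC\to\one$. The underlying $n$-category of $\one^H$ is $\LMod_H(\cV)$. In the other direction, $\Hom(a,\cF\cF^L)\simeq\Hom(a\cF,\cF)$ for $a\in\cV$, so $\cF\cF^L$ is the endomorphism object $\End(\cF)$.

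If $\cV$ is symmetric, then $\Theta$ is symmetric monoidal, by the proof of Proposition \ref{prop:formal}. The product $\cF\boxtimes\cF'$ of faithful functors has the split left adjoint $\cF^L\boxtimes\cF'^L$, so it is again monadic. Hopf algebras are closed under tensor products. Hence the equivalence is symmetric monoidal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first statement is Theorem \ref{thm:main} for $\bbB=\Mod(\cV)$, together with Lemma \ref{lem:duals}.

For the second, let $\cC$ be multifusion over $\cV$, and write $\cC\simeq\LMod_R(\cV)$ as a $\cV$-module, with $R$ separable. Since $\cC$ is dualizable, it has an internal endomorphism algebra $\cD$ in $\Mod(\cV)$. The underlying monoidal $n$-category of $\cD$ is $\End(\cC)\simeq\Bimod_R(\cV)$. This has duals, because $\Mod(\cV)$ has adjoints. The left regular action is an algebra map $\cC\to\cD$. It is faithful, because evaluation at the unit is a left inverse. Now apply the first statement.
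\end{proof}

\begin{rem}\label{rem:sharp}
The hypotheses on $n$ and $\bbK$ enter the proof of Theorem \ref{thm:main} only through Proposition \ref{prop:hopfrigid}. So for $n=1$, or in positive characteristic, that theorem holds for \emph{separable} Hopf monads, and the word cannot be dropped. For $n=1$, take Sweedler's Hopf algebra. In characteristic $p$, take the group algebra $\bigoplus_{\mathbb Z/p}\one$ in $n\Vec$, for any $n$. The top category at its trivial module is the category of representations of $\mathbb Z/p$, which is not semisimple.
\end{rem}

\section{Reconstruction for finite Hopf categories}\label{sec:fin}

Let $\Fin$ be the 2-category of finite abelian categories and right exact functors, with the Deligne tensor product. Let $(C,m,\one,\Delta,\epsilon,S)$ be a Hopf algebra in $\Fin$. We do not assume that $C$ has duals or that $m$ is exact.

The dual $C^*$ of $C$ in $\Fin$ is the category of right exact functors $C\to\Vec$. It is again a Hopf algebra in $\Fin$, with unit object $\epsilon$, and $C^{**}\simeq C$. The functor $X\mapsto\Hom(-,X)^*$ is an anti-equivalence $C\to C^*$. Define $\Lambda\in C$ by
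\[
\epsilon\cong\Hom(-,\Lambda)^*.
\]
Then $\Lambda\neq0$, since $\epsilon(\one)=\bbK$.

\subsection{Projectives and Integrals}

\begin{lem}\label{lem:proj}
Tensor products of projective objects of $C$ are projective, and each projective $P$ has duals $P^\vee$ and ${}^\vee P$, with
\[
\Hom(P\otimes X,Y)\cong\Hom(X,P^\vee\otimes Y),\qquad\Hom({}^\vee P\otimes X,Y)\cong\Hom(X,P\otimes Y).
\]
Moreover $X\otimes\Lambda\cong\epsilon(X)\otimes\Lambda\cong\Lambda\otimes X$, naturally in $X\in C$.
\end{lem}
\begin{proof}
The functors $\sigma=(1\boxtimes m)(\Delta\boxtimes1)$ and $\sigma'=(m\boxtimes1)(1\boxtimes\Delta)$ are equivalences, with the usual inverses built from $S$. By the counit axiom,
\begin{equation}\label{eq:shear}
m\cong(\epsilon\boxtimes1)\sigma\ \text{ as right module functors},\qquad m\cong(1\boxtimes\epsilon)\sigma'\ \text{ as left module functors}.
\end{equation}
The right adjoint $W\mapsto W\otimes\Lambda$ of $\epsilon$ is exact. So $m$ has an exact right adjoint, which is both a right and a left module functor. In particular, $m$ preserves projectives.

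If $P$ is projective, the functor $P\colon\Vec\to C$ has the exact right adjoint $\Hom(P,-)$. So $P\otimes-=m(P\boxtimes1)$ has a right adjoint in right $C$-modules, and $-\otimes P$ has one in left $C$-modules. This gives the two duals.

Finally, $\epsilon$ is a bimodule functor, so its right adjoint is a lax one. The structure maps $X\otimes\Lambda\to\epsilon(X)\otimes\Lambda\leftarrow\Lambda\otimes X$ are invertible when $X$ has both duals, and in particular when $X$ is projective. By right exactness they are invertible for all $X$.
\end{proof}

\begin{lem}\label{lem:cartier}
The algebras $\End(\one)$ and $\End(\Lambda)$ are commutative and semisimple.
\end{lem}
\begin{proof}
The algebra $R=\End(\one)$ is commutative, and $m$ induces its multiplication. We have $\Delta(\one)\cong\one\boxtimes\one$ and $\epsilon(\one)\cong\bbK$, and the antipode axiom gives $S(\one)\cong\one$. So $\Delta$, $\epsilon$ and $S$ induce algebra maps from $R$ to $R\otimes R$, $\bbK$ and $R$. By commutativity, these maps depend only on the isomorphism classes of the functors. Hence $R$ is a finite dimensional commutative Hopf algebra. It is reduced by Cartier's theorem \cite[\S11.4]{Wat}. Applied to $C^*$, this gives the claim for $\End(\epsilon)\cong\End(\Lambda)^\op$.
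\end{proof}

The dimension count in the next proof is modeled on Skryabin's freeness argument \cite{Skr}; compare its categorical relatives in \cite{KMMZ,CST}.

\begin{prop}\label{prop:Lambda}
The objects $\Lambda$ and $\one$ are semisimple.
\end{prop}
\begin{proof}
Choose a projective presentation $P_1\xrightarrow{f}P_0\xrightarrow{p}\Lambda\to0$ in which $p$ is a projective cover. We first show that $\epsilon(f)=0$.

Let $X$ and $Y$ each be projective or equal to $\one$, and let $d=\dim\epsilon(X)\dim\epsilon(Y)$. By Lemma \ref{lem:proj}, $X\otimes p\otimes Y$ is a surjection from a projective object onto $\Lambda^{\oplus d}$. So
\[
X\otimes P_0\otimes Y\cong P_0^{\oplus d}\oplus Z,
\]
where the surjection is $p^{\oplus d}$ on the first summand and zero on $Z$. Since $\epsilon$ is monoidal, comparing dimensions gives $\epsilon(Z)=0$. The morphism $X\otimes f\otimes Y$ lands in $(\ker p)^{\oplus d}\oplus Z$. It is thus the sum of a morphism with image in the radical of its target and a morphism killed by $\epsilon$.

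Now $f^{\otimes N}$ is a composite of $N$ morphisms of the form $X\otimes f\otimes Y$. If $N$ exceeds the Loewy length of a projective generator, it follows that $\epsilon(f)^{\otimes N}=0$. Hence $\epsilon(f)=0$.

Let $q\colon\Lambda\to M$ be a simple quotient. We have $f\otimes\Lambda\cong\epsilon(f)\otimes\Lambda=0$, and $P_1\otimes q$ is surjective, so $f\otimes M=0$. Therefore
\[
P_0\otimes M\cong\Lambda\otimes M\cong\epsilon(M)\otimes\Lambda .
\]
This object is nonzero. Indeed, $\epsilon(P_0)$ surjects onto $\epsilon(\Lambda)=\End(\Lambda)^*\ne0$, and
\[
\Hom(\Lambda,P_0\otimes M)\cong\Hom({}^\vee P_0\otimes\Lambda,M)\cong\epsilon(P_0)\otimes\Hom(\Lambda,M)\neq0 .
\]
So $\epsilon(M)\neq0$, which means that there is an embedding $i\colon M\to\Lambda$. Since $\End(\Lambda)$ is semisimple, there is an $h\in\End(\Lambda)$ with $(iq)h(iq)=iq$. Then $qhi=\id_M$. Thus every simple quotient of $\Lambda$ splits off, and $\Lambda$ is semisimple.

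Equivalently, the unit $\epsilon$ of $C^*$ is semisimple. Applying this to $C^*$ shows that $\one\in C$ is semisimple.
\end{proof}

\subsection{Exactness}

\begin{prop}\label{prop:exact}
The functor $\epsilon$ is exact, and $\one$ is projective.
\end{prop}
\begin{proof}
Write $\one=\bigoplus_i\one_i$ with each $\one_i$ simple. Then $\one_i\otimes\one_j=0$ for $i\neq j$, since $m$ induces the multiplication of $\End(\one)$. Exactly one summand $E$ has $\epsilon(E)\neq0$. The functor $-\otimes E$ is a direct summand of the identity, so it is exact. Moreover $\epsilon\cong\epsilon(-\otimes E)$.

Let $Q_1\xrightarrow{g}Q_0\to X\to0$ be a minimal projective presentation of any object $X$. The image of $g$ lies in the radical and $\Lambda$ is semisimple, so $\epsilon(g)=0$. Thus $\epsilon$ also kills the transpose
\[
g^\flat=\mathrm{ev}\circ({}^\vee Q_0\otimes g)\colon{}^\vee Q_0\otimes Q_1\to\one .
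\]
Since $\epsilon$ is right exact, the component of $g^\flat$ in $E$ is not surjective. So this component is zero, and $g^\flat\otimes E=0$. As $g=(Q_0\otimes g^\flat)(\mathrm{coev}\otimes Q_1)$, we obtain $g\otimes E=0$. Hence $X\otimes E\cong Q_0\otimes E$ is projective.

It follows that $-\otimes E$ takes short exact sequences to split ones, so $\epsilon$ is exact. Equivalently, the unit of $C^*$ is projective. Applying this to $C^*$ shows that $\one\in C$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Proposition \ref{prop:exact} and \eqref{eq:shear}, the tensor product of $C$ is exact in each variable. Let $Q_1\xrightarrow{g}Q_0\to X\to0$ be a projective presentation. Then
\[
\Hom(X,Y)\cong\Hom\bigl(\one,\ker(g^\vee\otimes Y)\bigr)\cong\Hom\bigl(\one,\ker(g^\vee)\otimes Y\bigr).
\]
This is exact in $Y$, because $\one$ is projective. So every object is projective, and $C$ is semisimple. By Lemma \ref{lem:proj} it has duals. In particular $C$ is a Hopf algebra in $2\Vec$, and Theorem \ref{thm:A} applies.
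\end{proof}

\begin{rem}
The characteristic was used only in Lemma \ref{lem:cartier}. Over any algebraically closed field, the proof shows that $C$ is semisimple if and only if $\End(\one)$ and $\End(\epsilon)$ are reduced. In characteristic $p$ this fails for the category of coherent sheaves on a non-reduced finite group scheme.
\end{rem}

\appendix

\section{The $(n+1)$-category $\Mod(\cV)$}\label{app}

This appendix uses only \S\ref{sec:descent} and Lemma \ref{lem:modadj}, and it holds in any characteristic.

\begin{lem}\label{lem:modss}
Let $\cE$ be a semisimple monoidal $r$-category acting on a semisimple $r$-category $\cM$, and let $A\in\cE$ be separable. Then $\LMod_A(\cM)$ is semisimple. The same holds for right modules.
\end{lem}
\begin{proof}
It is complete by Proposition \ref{prop:descent}(a). By Lemma \ref{lem:free}, each module $M$ receives a split morphism $p$ from the free module $F=A\otimes M$. If $r=1$, every module is thus a summand of a free one, and the claim follows.

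If $r\geq2$, adjoints exist by Lemma \ref{lem:modadj}. Let $S\in\End_A(F)$ be the monad of $p$. Then $\Hom_A(M,N)\simeq\RMod_S\Hom_A(F,N)$. Both $\End_A(F)$ and $\Hom_A(F,N)$ are $\Hom$-categories of $\cM$, so $\Hom_A(M,N)$ is semisimple by induction.
\end{proof}

\begin{lem}\label{lem:adjsplit}
In an $r$-category with complete $\Hom$-categories, $r\ge2$, let $h_0\to h$ be a split 2-morphism. If $h_0$ has a right (left) adjoint, then so does $h$.
\end{lem}
\begin{proof}
For $r=2$ this is the usual statement about retracts. For $r>2$, let $S\in\End(h_0)$ be the monad of $h_0\to h$. Taking mates is a monoidal anti-equivalence $\End(h_0)\simeq\End(h_0^R)$. It carries $S$ to a separable monad $S'$, which is the monad of a split morphism $h_0^R\to h'$. By Proposition \ref{prop:descent}(c),
\[
\Hom(ha,b)\simeq\RMod_S\Hom(h_0a,b)\simeq\LMod_{S'}\Hom(a,h_0^Rb)\simeq\Hom(a,h'b).
\]
This is natural in $a$ and $b$ and compatible with precomposition, so $h\dashv h'$. Left adjoints are treated symmetrically.
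\end{proof}

\begin{prop}\label{prop:modV}
Let $n\geq1$, and let $\cV$ be a semisimple braided $n$-category with duals. Then $\Mod(\cV)$ is a semisimple monoidal $(n+1)$-category with duals and with $\End(\one)\simeq\cV$. It is symmetric if $\cV$ is, and each of its objects receives a split morphism from $\one$.
\end{prop}
\begin{proof}
Let $\bbA$ be the $(n+1)$-category of right $\cV$-modules in $\Lin_n$. It is presentably monoidal under the relative tensor product, with unit $\cV$ and $\End(\cV)\simeq\cV$. It is symmetric if $\cV$ is. Call a module complete if its underlying $n$-category is complete. Every module $\cX$ is a colimit of free ones. So for complete $\cN$, the category $\Hom_\bbA(\cX,\cN)$ is complete by Proposition \ref{prop:descent}(a). In particular, the internal $\Hom$s into $\cN$ are complete.

\emph{The monoidal structure.} For a separable algebra $A$, the Eilenberg-Moore object $\cV^A=\LMod_A(\cV)$ is complete, and the free functor $L_A\colon\cV\to\cV^A$ is split by Lemma \ref{lem:free}. By Proposition \ref{prop:descent}(c), the comparison map from the Kleisli object of $A$ to $\cV^A$ is inverted by $\Hom_\bbA(-,\cN)$ for every complete $\cN$. Localize $\bbA$ at the tensor ideal generated by these comparison maps. The localization is monoidal, with product denoted $\boxtimes$, and all complete modules are local.

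In the localization, $\cV^A$ is the Kleisli object of $A$. Since $\boxtimes$ preserves weighted colimits in each variable, $\cV^A\boxtimes\cV^B$ is the Kleisli object of $A\otimes B$. This algebra is separable, being the monad of the split morphism $L_A\boxtimes L_B$. So $\cV^A\boxtimes\cV^B\simeq\cV^{A\otimes B}$, and $\Mod(\cV)$ is a full monoidal subcategory of the localization.

\emph{Completeness.} We have $\Hom(\cV^A,\cV^B)\simeq\RMod_A(\LMod_B(\cV))$, which is semisimple by Lemma \ref{lem:modss}. Let $T$ be a separable monad on $\cV^A$. Its Eilenberg-Moore object $\cN$ in $\bbA$ is complete, and both morphisms in $\cV\to\cV^A\to\cN$ are split. By Proposition \ref{prop:descent}(c), $\cN\simeq\cV^B$, where $B$ is the separable monad of the composite. So $\Mod(\cV)$ is complete.

\emph{Adjoints and duals.} Since $A$ has duals, the forgetful functors from left and from right $A$-modules have right adjoints, given by coinduction. These forgetful functors are $U_A\circ-$ and $-\circ L_A$, where $U_A=L_A^R$. By the Yoneda lemma, $U_A$ has a right adjoint and $L_A$ has a left adjoint. Any $h\colon\cV^A\to\cV^B$ receives a split 2-morphism from $L_B(U_BhL_A)U_A$. The latter has both adjoints, because the object $U_BhL_A\in\cV$ has duals. By Lemma \ref{lem:adjsplit}, so does $h$. Finally, the same lemma, applied to the split morphism $L_A\colon\one\to\cV^A$ in the one-object delooping of $\Mod(\cV)$, shows that $\cV^A$ has both duals.
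\end{proof}

\begin{rem}
In \cite{JF,KZ} the role of $\Mod(\cV)$ is played by the condensation completion $\Sigma\cV$. A split morphism is part of a condensation. So, in that framework, Lemma \ref{lem:free} and the uniqueness of condensates \cite{GJF} show that $\Sigma\cV$ is semisimple in the sense of Definition \ref{def:ss}. Section \ref{sec:rec} then applies to it without change.
\end{rem}

\end{document}
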